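\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,amsthm,bm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\p}{\overset{\Pr}{\to}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{cond}[prop]{Condition}

\title{A short proof of the validity of the multiplier bootstrap for detecting changes in cross-sectional dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

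\begin{abstract}
B\"ucher, Kojadinovic, Rohmer and Segers proposed a change-point test that compares empirical copulas of subsamples, together with two multiplier schemes for its p-values. A shorter proof of their limit theorems is given under the original assumptions. Ranks are converted into random thresholds by an identity that is exact even when there are ties. The resampled empirical process then differs from an ordinary multiplier process by a single centering term, which one elementary bound controls for independent and dependent multipliers alike. No earlier limit theorem for empirical copulas is used. The proof also does without the uniform boundedness of the estimated partial derivatives, a property that the original argument invokes but that can fail in the presence of ties.
\end{abstract}

\section{Introduction}

Let $\bm X_1,\dots,\bm X_n$ be $d$-dimensional observations with continuous margins, and consider the hypothesis
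\[
H_0:\ \bm X_1,\dots,\bm X_n \text{ share the same c.d.f.}
\]
To obtain a test of $H_0$ that reacts to changes in the copula, \citet{BKRS14} compare the empirical copulas before and after each candidate change-point, ranking the observations separately in the two subsamples. Their main theorem (Propositions~4.2 and~4.3 there, which build on Proposition~3.3) says that the underlying process and its multiplier replicates converge jointly to independent copies of one Gaussian process. The data may be strongly mixing and may contain ties.

The original proof starts from central limit theorems for the sequential empirical process with \emph{known} margins and for its multiplier version \citep{Buc15,BK16,HKQ13}. The work lies in passing from there to ranks, uniformly over subsamples of all lengths. For this, the asymptotics of a quantile-based copula process are imported from \citet[Theorem~3.4]{BK16} and corrected for ties. The replicates produce three further remainders. One of them, due to centering, is split according to the length of the subsample and bounded by a moment inequality of \citet{RW00}. Another, due to ties, is decomposed into several pieces for multipliers bounded from below; general multipliers are then separated into positive and negative parts, which calls for an equicontinuity theorem for a wider class of multipliers.

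We know of no other proof. The delta method for subsample statistics of \citet{VS14} covers bootstraps that apply a functional to a reweighted estimator, whereas the replicates here involve estimated derivatives. \citet{KY23} extend the resampling scheme to smooth empirical copulas, building on the results just described.

Our purpose is to get from the same central limit theorems to the same conclusions more directly. Three observations do this.
\begin{enumerate}
\item With a suitable threshold in place of the usual empirical quantile, an indicator of ranks \emph{equals} an indicator of the unobservable uniform sample. The remainder due to ties does not arise, and the expansion of the copula process follows from the mean value theorem.
\item The sum of the multipliers over a subsample of length $r$ is $o_\Pr(r+\sqrt n)$, uniformly over all subsamples. This disposes of the centering term in one line, for both kinds of multipliers.
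\item Two observations $r$ steps apart are tied in a given coordinate with probability at most eight times the $r$th mixing coefficient. This controls the estimated derivatives on short subsamples, a point on which the original proof is incomplete; see Section~\ref{sec:validity}.
\end{enumerate}

Several ingredients are borrowed. The use of the mean value theorem and the treatment of the boundary of the cube follow \citet{Seg12}. Treating short subsamples separately is standard \citep{VS14,BK16}. Without ties, our threshold is essentially an order statistic and the identity is classical; see for instance \citet{FRW04}. Bounding the number of ties by a jump of the empirical process is an idea of \citet{BS14}, and our consistency argument for the derivatives on long subsamples is that of \citet{BKRS14}. The second observation combines truncation in the manner of \citet{FN71} with a convexity device of \citet[Section~5]{Hoe63}. The third uses Wiener's way of detecting atoms by Fourier averages, and was suggested by the bounds of \citet{Rio00} on sums of covariances over a partition.

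Section~\ref{sec:test} recalls the statistic, Section~\ref{sec:large} its limit and Section~\ref{sec:resampling} the resampling theorem. Section~\ref{sec:conclusion} contains closing remarks, and the two appendices contain the complete proofs.

Throughout, $\ell^\infty(T)$ is the space of bounded real functions on $T$ with the supremum norm $\|\cdot\|$, and `$\leadsto$' stands for weak convergence as in \citet{vdVW96}. Probabilities are outer probabilities where necessary.

\section{Test statistic}
\label{sec:test}

A \emph{block} is a set $I$ of consecutive integers in $\{1,\dots,n\}$; the full block is written $1{:}n$. The rescaled maximal ranks and the empirical copula of a block are
\[
\hat U_{ij}^I=\frac1{|I|}\sum_{k\in I}\1(X_{kj}\le X_{ij}),
\qquad
C_I(\bm u)=\frac1{|I|}\sum_{i\in I}\1(\hat{\bm U}_i^I\le\bm u),\quad \bm u\in\R^d.
\]
Sums and estimators attached to an empty block are zero. A point of $\Delta=\{(s,t):0\le s\le t\le1\}$ determines the block
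\[
I=I_n(s,t)=\{\ip{ns}+1,\dots,\ip{nt}\},\qquad \lambda_n(s,t)=|I|/n,
\]
and $I$ has this meaning whenever $(s,t)$ is given. The test rejects for large values of
\begin{equation}
\label{eq:Sn}
S_n=\sup_{s\in[0,1]}\int_{[0,1]^d}\D_n(s,\bm u)^2\,\dd C_{1:n}(\bm u),
\end{equation}
where $\D_n(s,\bm u)=\sqrt n\,\lambda_n(0,s)\lambda_n(s,1)\{C_{I_n(0,s)}(\bm u)-C_{I_n(s,1)}(\bm u)\}$.

\section{Large-sample distribution}
\label{sec:large}

From now on, the data come from a strictly stationary sequence $(\bm X_i)_{i\in\Z}$ with continuous margins $F_1,\dots,F_d$ and copula $C$. Its strong mixing coefficient $\alpha_r$ is the supremum of $|\Pr(A\cap B)-\Pr(A)\Pr(B)|$ over $A\in\sigma(\bm X_i:i\le0)$ and $B\in\sigma(\bm X_i:i\ge r)$. In terms of the two-sided sequential empirical copula process
\[
\Cb_n(s,t,\bm u)=\frac{|I|}{\sqrt n}\{C_I(\bm u)-C(\bm u)\},\qquad (s,t,\bm u)\in\Delta\times[0,1]^d,
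\]
we have
\begin{equation}
\label{eq:Dn}
\D_n(s,\bm u)=\lambda_n(s,1)\,\Cb_n(0,s,\bm u)-\lambda_n(0,s)\,\Cb_n(s,1,\bm u).
\end{equation}

Put $U_{ij}=F_j(X_{ij})$ and let $H_I$ be the empirical c.d.f.\ of $(\bm U_i)_{i\in I}$, with margins $H_{I,j}$. The counterpart of $\Cb_n$ for known margins is
\[
\B_n(s,t,\bm u)=\frac{|I|}{\sqrt n}\{H_I(\bm u)-C(\bm u)\}.
\]
The first of the two limit theorems that we import is due to \citet[Theorem~1 and Lemma~2]{Buc15}: if $\alpha_r=O(r^{-a})$ for some $a>1$, then
\begin{equation}
\label{eq:clt}
\B_n\leadsto\B_C\quad\text{in }\ell^\infty(\Delta\times[0,1]^d).
\end{equation}
Here $\B_C(s,t,\bm u)=\Z_C(t,\bm u)-\Z_C(s,\bm u)$, and $\Z_C$ is a centered Gaussian process with continuous paths and
\[
\cov\{\Z_C(s,\bm u),\Z_C(t,\bm u')\}=\min(s,t)\sum_{k\in\Z}\cov\{\1(\bm U_0\le\bm u),\1(\bm U_k\le\bm u')\}.
\]

The only smoothness required of $C$ is the condition of \citet{Seg12}.

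\begin{cond}
\label{cond:pd}
Each $\dot C_j=\partial C/\partial u_j$ is defined and continuous on $\{\bm u\in[0,1]^d:0<u_j<1\}$.
\end{cond}

Set $\dot C_j(\bm u)=0$ if $u_j\in\{0,1\}$. Since $C$ is nondecreasing and $1$-Lipschitz in each variable, $0\le\dot C_j\le1$. Write $\bm u^{(j)}=(1,\dots,1,u_j,1,\dots,1)$ and define a bounded linear operator $\Phi$ on $\ell^\infty(\Delta\times[0,1]^d)$ by
\[
(\Phi f)(s,t,\bm u)=f(s,t,\bm u)-\sum_{j=1}^d\dot C_j(\bm u)\,f(s,t,\bm u^{(j)}).
\]
The process $\Cb_C=\Phi\B_C$ has continuous paths, because $\B_C(s,t,\bm u^{(j)})$ vanishes when $u_j\in\{0,1\}$. The next two statements are Proposition~3.3 and Corollary~3.4 of \citet{BKRS14}. They are proved in Appendix~\ref{app:A}.

\begin{prop}
\label{prop:Cn}
Suppose that $\alpha_r=O(r^{-a})$ for some $a>1$ and that Condition~\ref{cond:pd} holds. Then $\|\Cb_n-\Phi\B_n\|\p0$, and hence $\Cb_n\leadsto\Cb_C$ in $\ell^\infty(\Delta\times[0,1]^d)$.
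\end{prop}

\begin{cor}
\label{cor:Sn}
Under the same assumptions, $\D_n\leadsto\D_C$ in $\ell^\infty([0,1]^{d+1})$ and $S_n\leadsto S$, where
\[
\D_C(s,\bm u)=\Cb_C(0,s,\bm u)-s\,\Cb_C(0,1,\bm u),\qquad
S=\sup_{s\in[0,1]}\int_{[0,1]^d}\D_C(s,\bm u)^2\,\dd C(\bm u).
\]
\end{cor}

\section{Resampling}
\label{sec:resampling}

\subsection{Multiplier sequences}

Fix $M\ge1$. Let $(\xi^{(m)}_{i,n})_{i\in\Z}$, $m=1,\dots,M$, be independent copies, independent of the data, of a strictly stationary sequence $(\xi_{i,n})_{i\in\Z}$ with mean $0$ and variance $1$.

\begin{cond}
\label{cond:DGP}
Condition~\ref{cond:pd} holds, together with either (i) or (ii).
\begin{itemize}
\item[(i)] The observations are i.i.d. The multipliers are i.i.d., their law does not depend on $n$, and $\int_0^\infty\Pr(|\xi_{0,n}|>x)^{1/2}\,\dd x<\infty$.
\item[(ii)] We have $\alpha_r=O(r^{-a})$ with $a>3+3d/2$, and $\sup_n\Ex|\xi_{0,n}|^\nu<\infty$ for every $\nu\ge1$. The multipliers are $\ell_n$-dependent, where $\ell_n\to\infty$ and $\ell_n=O(n^{1/2-\gamma})$ for some $\gamma\in(0,1/2)$. Moreover, $\Ex(\xi_{0,n}\xi_{r,n})=\varphi(r/\ell_n)$ for an even function $\varphi:\R\to[0,1]$ that vanishes outside $[-1,1]$ and is continuous at $0$, with $\varphi(0)=1$.
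\end{itemize}
\end{cond}

As usual, $\ell_n$-dependence means that a past and a future more than $\ell_n$ steps apart are independent. Define the unobservable processes
\[
\B_n^{(m)}(s,t,\bm u)=\frac1{\sqrt n}\sum_{i\in I}\xi_{i,n}^{(m)}\{\1(\bm U_i\le\bm u)-C(\bm u)\}.
\]
The second imported theorem is the multiplier central limit theorem: under Condition~\ref{cond:DGP},
\begin{equation}
\label{eq:mclt}
(\B_n,\B_n^{(1)},\dots,\B_n^{(M)})\leadsto(\B_C,\B_C^{(1)},\dots,\B_C^{(M)})
\end{equation}
in $\{\ell^\infty(\Delta\times[0,1]^d)\}^{M+1}$. Here and below, superscripts on a limit indicate independent copies. In case~(ii), this is Theorem~2.1 of \citet{BK16}. In case~(i), it is Theorem~1 of \citet{HKQ13} for $M=1$; for general $M$, tightness holds componentwise and the finite-dimensional distributions converge by the multivariate central limit theorem. Neither \eqref{eq:clt} nor \eqref{eq:mclt} involves ranks, empirical centering or derivatives.

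\subsection{Two sets of replicates}

With $h=\min(|I|^{-1/2},1/2)$ and $\bm e_j$ the $j$th unit vector, estimate $\dot C_j$ on the block $I$ by
\begin{equation}
\label{eq:deriv}
\dot C_{j,I}(\bm u)=\frac{C_I(\bm u+h\bm e_j)-C_I(\bm u-h\bm e_j)}{\min(u_j+h,1)-\max(u_j-h,0)}.
\end{equation}
One scheme computes everything within the block:
\begin{align*}
\check\B_n^{(m)}(s,t,\bm u)&=\frac1{\sqrt n}\sum_{i\in I}\xi_{i,n}^{(m)}\{\1(\hat{\bm U}_i^I\le\bm u)-C_I(\bm u)\},\\
\check\Cb_n^{(m)}(s,t,\bm u)&=\check\B_n^{(m)}(s,t,\bm u)-\sum_{j=1}^d\dot C_{j,I}(\bm u)\,\check\B_n^{(m)}(s,t,\bm u^{(j)}).
\end{align*}
The other, $\hat\B_n^{(m)}$ and $\hat\Cb_n^{(m)}$, also sums over $i\in I$ but uses $\hat{\bm U}_i^{1:n}$, $C_{1:n}$ and $\dot C_{j,1:n}$ in place of $\hat{\bm U}_i^I$, $C_I$ and $\dot C_{j,I}$. Substituting $\check\Cb_n^{(m)}$ for $\Cb_n$ in \eqref{eq:Dn} defines $\check\D_n^{(m)}$, and substituting the latter for $\D_n$ in \eqref{eq:Sn} defines $\check S_n^{(m)}$. Likewise, $\hat\Cb_n^{(m)}$ yields $\hat\D_n^{(m)}$ and $\hat S_n^{(m)}$. The approximate p-value is the proportion of replicates that are at least $S_n$.

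\subsection{Asymptotic validity}
\label{sec:validity}

The main result comprises Propositions~4.2 and~4.3 of \citet{BKRS14}. It is proved in Appendix~\ref{app:B}.

\begin{prop}
\label{prop:main}
Under Condition~\ref{cond:DGP},
\begin{align*}
(\Cb_n,\check\Cb_n^{(1)},\dots,\check\Cb_n^{(M)})&\leadsto(\Cb_C,\Cb_C^{(1)},\dots,\Cb_C^{(M)})&&\text{in }\{\ell^\infty(\Delta\times[0,1]^d)\}^{M+1},\\
(\D_n,\check\D_n^{(1)},\dots,\check\D_n^{(M)})&\leadsto(\D_C,\D_C^{(1)},\dots,\D_C^{(M)})&&\text{in }\{\ell^\infty([0,1]^{d+1})\}^{M+1},\\
(S_n,\check S_n^{(1)},\dots,\check S_n^{(M)})&\leadsto(S,S^{(1)},\dots,S^{(M)})&&\text{in }\R^{M+1}.
\end{align*}
The same is true of $\hat\Cb_n^{(m)}$, $\hat\D_n^{(m)}$ and $\hat S_n^{(m)}$.
\end{prop}

The original proof uses that $\dot C_{j,I}$ is bounded uniformly in $I$. This is true without ties, but it does not follow from Condition~\ref{cond:DGP}. Consider the stationary Markov chain that, at each step, keeps its value with probability $1/2$ and otherwise draws a fresh uniform point of $[0,1]^d$. Its copula is the independence copula and $\alpha_r\le2^{-r}$. Almost surely, it is constant on arbitrarily long blocks. On such a block, every $\hat{\bm U}_i^I$ equals $(1,\dots,1)$, so that $\dot C_{j,I}(1,\dots,1)=|I|^{1/2}$ once $|I|\ge4$. Our proof shows that Proposition~\ref{prop:main} nevertheless holds as stated.

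\section{Conclusion}
\label{sec:conclusion}

One change of variable reduces the copula process and both sets of replicates to processes with known margins. Beyond Condition~\ref{cond:pd} and the convergence \eqref{eq:mclt} to a limit with continuous paths, the argument uses only the two scalar estimates \eqref{eq:W} and \eqref{eq:T}. To carry the result over to other notions of weak dependence or to other multipliers, it therefore suffices to verify these statements.

\appendix

\section{Proof of Proposition~\ref{prop:Cn}}
\label{app:A}

In both appendices, the arguments $(s,t)$ are usually omitted, and $Y_n\approx Y_n'$ means $\|Y_n-Y_n'\|\p0$, the supremum being over all $(s,t,\bm u)\in\Delta\times[0,1]^d$. We work on the almost sure event that $0<U_{ij}<1$ and $X_{ij}=F_j^{-1}(U_{ij})$ for all $i,j$. On this event, $\hat U_{ij}^I=H_{I,j}(U_{ij})$.

Let $Y_n$ stand for $\B_n$ or, under Condition~\ref{cond:DGP}, for any $\B_n^{(m)}$. Let $\omega(Y_n,\delta)$ be its modulus of continuity for the maximum norm $|\cdot|$. As $Y_n$ converges weakly to a process with continuous paths,
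\begin{equation}
\label{eq:equi}
\|Y_n\|=O_\Pr(1),\qquad
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pr\{\omega(Y_n,\delta)>\eps\}=0\quad\text{for all }\eps>0.
\end{equation}
Let $T_n=\max_{j,x}\#\{1\le i\le n:U_{ij}=x\}$ be the size of the largest tie. Since $T_n/\sqrt n$ is the height of a jump of some $u_j\mapsto\B_n(0,1,\bm u^{(j)})$, it is at most $\omega(\B_n,\delta)$ for every $\delta>0$. Hence $T_n/\sqrt n\p0$.

\paragraph{From ranks to thresholds.}
For a nonempty block $I$ and $\bm u\in[0,1]^d$, define $\bm v=\bm v(I,\bm u)$ by
\[
v_j=\max\bigl\{x\in\{0,1\}\cup\{U_{ij}:i\in I\}:\ H_{I,j}(x)\le u_j\bigr\}.
\]
For an empty block, put $\bm v=\bm u$. If $i\in I$, then $H_{I,j}(U_{ij})\le u_j$ implies $U_{ij}\le v_j$ by maximality, and the converse holds by monotonicity. Thus, with or without ties,
\begin{equation}
\label{eq:exact}
\1(\hat{\bm U}_i^I\le\bm u)=\1(\bm U_i\le\bm v)\quad(i\in I),\qquad C_I(\bm u)=H_I(\bm v).
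\end{equation}
Moreover, $H_{I,j}(v_j)$ is the largest value of $H_{I,j}$ not exceeding $u_j$, and $H_{I,j}$ climbs from $0$ to $1$ in steps of at most $T_n/|I|$. Therefore
\begin{equation}
\label{eq:margin}
u_j-T_n/|I|\le H_{I,j}(v_j)=C_I(\bm u^{(j)})\le u_j.
\end{equation}
Since $\B_n(\bm v^{(j)})=|I|n^{-1/2}\{H_{I,j}(v_j)-v_j\}$, it follows, with an error of at most $T_n/\sqrt n$, that
\begin{equation}
\label{eq:quantile}
\frac{|I|}{\sqrt n}(v_j-u_j)\approx-\B_n(\bm v^{(j)}).
\end{equation}
The right-hand side is uniformly $O_\Pr(1)$, so that, for every $\delta\in(0,1)$,
\begin{equation}
\label{eq:close}
\sup_{t-s\ge\delta}\,\sup_{\bm u}|\bm v-\bm u|\p0.
\end{equation}

\paragraph{Two substitution rules.}
First,
\begin{equation}
\label{eq:rule1}
Y_n(\bm v)\approx Y_n(\bm u),\qquad Y_n(\bm v^{(j)})\approx Y_n(\bm u^{(j)}).
\end{equation}
Indeed, $Y_n$ vanishes when $s=t$, so both differences are at most $2\omega(Y_n,\delta)$ in absolute value if $t-s<\delta$. By \eqref{eq:close}, with probability tending to one, they are at most $\omega(Y_n,\delta)$ whenever $t-s\ge\delta$. Now apply \eqref{eq:equi}.

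Second, say that random functions $A_n$ of $(s,t,\bm u)$ are \emph{consistent for $\dot C_j$} if $\|A_n\|=O_\Pr(1)$ and $\sup_{K_{j,\delta}}|A_n-\dot C_j|\p0$ for every $\delta\in(0,1/2)$, where
\[
K_{j,\delta}=\{(s,t,\bm u):t-s\ge\delta,\ \delta\le u_j\le1-\delta\}.
\]
For such functions,
\begin{equation}
\label{eq:rule2}
A_n\,Y_n(\bm u^{(j)})\approx\dot C_j(\bm u)\,Y_n(\bm u^{(j)}).
\end{equation}
Indeed, $Y_n(\bm u^{(j)})$ vanishes when $s=t$ or $u_j\in\{0,1\}$, and so is bounded by $\omega(Y_n,\delta)$ outside $K_{j,\delta}$. The norm of the difference is thus at most $\|Y_n\|\sup_{K_{j,\delta}}|A_n-\dot C_j|+(\|A_n\|+1)\,\omega(Y_n,\delta)$, and \eqref{eq:equi} applies again.

\paragraph{The expansion.}
Move from $\bm u$ to $\bm v$ one coordinate at a time. The mean value theorem gives $C(\bm v)-C(\bm u)=\sum_jA_{n,j}(v_j-u_j)$, where $A_{n,j}\in[0,1]$ is the value of $\dot C_j$ at a point within distance $|\bm v-\bm u|$ of $\bm u$. By \eqref{eq:close} and the uniform continuity of $\dot C_j$ on $\{\delta/2\le u_j\le1-\delta/2\}$, the functions $A_{n,j}$ are consistent for $\dot C_j$. Using \eqref{eq:exact}, then \eqref{eq:quantile}, and then the two rules, we obtain
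\[
\Cb_n(\bm u)
=\B_n(\bm v)+\sum_{j=1}^dA_{n,j}\frac{|I|}{\sqrt n}(v_j-u_j)
\approx\B_n(\bm v)-\sum_{j=1}^dA_{n,j}\B_n(\bm v^{(j)})
\approx(\Phi\B_n)(\bm u).
\]
Weak convergence follows from \eqref{eq:clt} and the continuity of $\Phi$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:Sn}]
Replacing the weights in \eqref{eq:Dn} by $1-s$ and $s$ costs at most $2\|\Cb_n\|/n$. As $\Cb_C(s,1,\cdot)=\Cb_C(0,1,\cdot)-\Cb_C(0,s,\cdot)$, the continuous mapping theorem gives $\D_n\leadsto\D_C$.

Next, $\|C_{1:n}-C\|\le\|\Cb_n\|/\sqrt n\p0$. It remains to check that the map $(f,G)\mapsto\sup_s\int f(s,\bm u)^2\,\dd G(\bm u)$, defined for bounded Borel $f$ and c.d.f.s $G$ on $[0,1]^d$, is continuous at $(f,C)$ when $f$ is continuous. Let $f_n\to f$ and $G_n\to C$ uniformly. Replacing $f_n$ by $f$ costs at most $\|f_n^2-f^2\|$. The functions $s\mapsto\int f(s,\bm u)^2\,\dd G_n(\bm u)$ are equicontinuous and converge pointwise to the integral against $C$, because $G_n\to C$ weakly. Hence they converge uniformly.
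\end{proof}

\section{Proof of Proposition~\ref{prop:main}}
\label{app:B}

It is enough to show that, for each $m$,
\begin{equation}
\label{eq:goal}
\check\Cb_n^{(m)}\approx\Phi\B_n^{(m)}\approx\hat\Cb_n^{(m)}.
\end{equation}
The first convergence in the proposition then follows from \eqref{eq:mclt} and Proposition~\ref{prop:Cn}, and the other two by applying the proof of Corollary~\ref{cor:Sn} to all $M+1$ components jointly.

Fix $m$, and write $\xi_i=\xi_{i,n}^{(m)}$ and $\xi^*=\max_{1\le i\le n}|\xi_i|$. We use two estimates, which are proved at the end:
\begin{gather}
\label{eq:W}
W_n:=\max_I\frac{|\sum_{i\in I}\xi_i|}{|I|+\sqrt n}\p0,\\
\label{eq:T}
T_n^2\,\xi^*/\sqrt n\p0.
\end{gather}
All processes vanish on empty blocks, so we assume $|I|\ge1$.

\paragraph{The multiplier processes.}
By \eqref{eq:exact},
\[
\check\B_n^{(m)}(\bm u)=\B_n^{(m)}(\bm v)-\Bigl(\frac1{|I|}\sum_{i\in I}\xi_i\Bigr)\B_n(\bm v).
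\]
Since $|\B_n(\bm v)|\le|I|/\sqrt n$, the last term is bounded in absolute value by
\[
W_n\bigl(1+\sqrt n/|I|\bigr)\,|\B_n(\bm v)|\le W_n(\|\B_n\|+1)\p0.
\]
Similarly, with $\bm w=\bm v(1{:}n,\bm u)$,
\[
\hat\B_n^{(m)}(\bm u)=\B_n^{(m)}(\bm w)-\Bigl(\frac1n\sum_{i\in I}\xi_i\Bigr)\B_n(0,1,\bm w),
\]
and the last term is bounded by $2W_n\|\B_n\|$. We may replace $\bm v$ by $\bm u$ thanks to \eqref{eq:rule1}, and $\bm w$ by $\bm u$ thanks to \eqref{eq:close} and \eqref{eq:equi}. Hence
\begin{equation}
\label{eq:Bm}
\check\B_n^{(m)}\approx\B_n^{(m)}\approx\hat\B_n^{(m)}.
\end{equation}

\paragraph{The derivatives.}
On $K_{j,\delta}$ and for large $n$, we have $h=|I|^{-1/2}\le\delta/2$, $\lambda_n(s,t)\ge\delta/2$ and
\[
\dot C_{j,I}(\bm u)=\frac{C(\bm u+h\bm e_j)-C(\bm u-h\bm e_j)}{2h}
+\frac{\Cb_n(\bm u+h\bm e_j)-\Cb_n(\bm u-h\bm e_j)}{2\sqrt{\lambda_n(s,t)}}.
\]
Uniformly on this set, $h\to0$ and the first term tends to $\dot C_j(\bm u)$. The second tends uniformly to zero in probability, because $\Cb_n$ satisfies \eqref{eq:equi} by Proposition~\ref{prop:Cn}.

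For arbitrary $I$ and $\bm u$, the numerator in \eqref{eq:deriv} is at most the corresponding increment of the $j$th margin of $C_I$. By \eqref{eq:margin}, this increment exceeds the denominator by at most $T_n/|I|$. The denominator is at least $h\ge|I|^{-1/2}/2$, so
\[
0\le\dot C_{j,I}\le1+2T_n/\sqrt{|I|}.
\]
Consequently, both $\dot C_{j,1:n}$ and $A_n=\min(\dot C_{j,I},1)$ are consistent for $\dot C_j$. The part removed by the truncation is harmless: since $|\check\B_n^{(m)}(\bm u^{(j)})|\le|I|\xi^*/\sqrt n$,
\[
\bigl\{(\dot C_{j,I}-A_n)\,\check\B_n^{(m)}(\bm u^{(j)})\bigr\}^2
\le\frac{4T_n^2}{|I|}\cdot\frac{|I|\,\xi^*}{\sqrt n}\cdot\|\check\B_n^{(m)}\|
=\frac{4T_n^2\xi^*}{\sqrt n}\,\|\check\B_n^{(m)}\|\p0
\]
by \eqref{eq:T} and \eqref{eq:Bm}. Now \eqref{eq:goal} follows from \eqref{eq:Bm} and \eqref{eq:rule2}.

\medskip
Only the two estimates remain. For both, note that $\Pr(\xi^*>x)\le n\Pr(|\xi_0|>x)$. In case~(i), the finite variance thus gives $\xi^*=o_\Pr(\sqrt n)$. In case~(ii), the moment bounds give $\xi^*=o_\Pr(n^\beta)$ for every $\beta>0$.

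\begin{proof}[Proof of \eqref{eq:W}]
Put $L=1$ and $\gamma=1/4$ in case~(i), and $L=\ip{\ell_n}+1$ in case~(ii). In both cases, $L=O(n^{1/2-\gamma})$, $L\xi^*/\sqrt n\p0$, and multipliers whose indices are congruent modulo $L$ are independent. Fix $\eps>0$ and set
\[
\theta=\frac{3L\log n}{\eps\sqrt n},\qquad \eta_i=\min\Bigl(\xi_i,\frac{\gamma\eps\sqrt n}{6L}\Bigr).
\]
With probability tending to one, $\eta_i=\xi_i$ for $i=1,\dots,n$. We have $\Ex\eta_i\le0$, $\Ex\eta_i^2\le1$, $e^{\theta\eta_i}\le n^{\gamma/2}$ and $\theta n^{\gamma/2}\to0$. Taylor's formula therefore gives $\Ex e^{\theta\eta_i}\le1+\theta^2n^{\gamma/2}\le e^{\theta\eps}$ for large $n$. Split $I$ into its residue classes $I_1,\dots,I_L$ modulo $L$. By convexity and independence,
\[
\Ex\exp\Bigl\{\frac\theta L\sum_{i\in I}(\eta_i-\eps)\Bigr\}
\le\frac1L\sum_{k=1}^L\prod_{i\in I_k}\Ex e^{\theta(\eta_i-\eps)}\le1.
\]
By Markov's inequality, $\Pr\{\sum_{i\in I}\eta_i>\eps(|I|+\sqrt n)\}\le e^{-\theta\eps\sqrt n/L}=n^{-3}$. Sum over the at most $n^2$ blocks, and repeat the argument for $-\xi_i$.
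\end{proof}

\begin{proof}[Proof of \eqref{eq:T}]
In case~(i), $T_n=1$ almost surely and we are done. In case~(ii), $a>4$, so it suffices to show that $\Ex T_n=O(n^{1/a})$.

We use the covariance inequality of \citet{Ibr62}: functions of $\bm X_0$ and of $\bm X_r$ that are bounded by one have a covariance of at most $4\alpha_r$ in absolute value. For integers $k,r\ge1$, the variables $\cos(2\pi kU_{ij})$ and $\sin(2\pi kU_{ij})$ are centered, so the addition formula for the cosine yields
\[
\Ex\cos\{2\pi k(U_{0j}-U_{rj})\}\le8\alpha_r.
\]
For $|x|<1$, the averages $q^{-1}\sum_{k=1}^q\cos(2\pi kx)$ converge boundedly to $\1(x=0)$ as $q\to\infty$. Hence $\Pr(U_{0j}=U_{rj})\le8\alpha_r$.

Let $g=\lceil n^{1/a}\rceil$. In a group of tied observations with smallest index $i$, at most $g$ indices are below $i+g$, and each of the others forms with $i$ a tied pair at lag at least $g$. Counting all such pairs,
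\[
\Ex T_n\le g+8dn\sum_{r\ge g}\alpha_r=O(g+ng^{1-a})=O(n^{1/a}).\qedhere
\]
\end{proof}

\end{document}
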